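# Polynomial-time Computation of Exact Correlated Equilibria with Worst-case Optimal Support

Claude

*Autonomous unpublished manuscript*

**Abstract**

Jiang and Leyton-Brown showed how to compute, in polynomial time, an exact correlated equilibrium of a compact game with support size at most $1+B$, where $B=\sum_p|S_p|(|S_p|-1)$. We lower this guarantee to $B$, and much further when one player has far more actions than the rest. Our main contribution is to show that $B$ is optimal. For $n$ players with $m$ actions each, the worst-case minimum support size of an exact correlated equilibrium is exactly $nm(m-1)$ for all $n\ge3$ and $m\ge2$, except for $2\times2\times2$ games, where it is $5$. For unequal action sets we characterize when $B$ is optimal, apart from the formats $m\times m\times2$ with $m\geq 3$, where a gap of one remains. For every format we determine the optimal support size to within a factor of two.

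## 1 Introduction

We study how few pure strategy profiles suffice to support an exact correlated equilibrium (CE), and whether such an equilibrium can be found efficiently. A game with $n$ players and $m$ actions each has $m^n$ profiles but only $nm(m-1)$ nontrivial incentive constraints. Germano and Lugosi [2007] deduced that some CE uses at most $nm(m-1)+1$ profiles. Building on the Ellipsoid Against Hope algorithm of Papadimitriou and Roughgarden [2008], Jiang and Leyton-Brown [2010] attained this bound in polynomial time for compactly represented games.

Later algorithmic work has considered richer strategy spaces. Farina and Pipis [2024] compute exact linear $\Phi$-equilibria of polyhedral games, while Anagnostides et al. [2026] prove that finding a polynomially supported CE of a polytope game is PPAD-hard. Our subject is the support guarantee in the original setting.

### 1.1 Earlier bounds on the support

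The closest work is that of Babichenko, Barman and Peretz [2013, Appendix A], who show that the factors $n$ and $m^2$ are each necessary separately. They note that two-player games due to Nitzan and Viossat have a unique CE, with support $m^2$. They also construct two-action games in which every CE has support at least $n/2$. We know of no published example that matches the upper bound for many players.

For *approximate* CE of two-player games, Soleymani et al. [2026] recently determined the support size up to constant factors. Rudov, Sandomirskiy and Yariv [2026] use the Germano–Lugosi count to decide which Nash equilibria are vertices of the CE polytope. A lower bound for our problem has to control all vertices of that polytope at once.

### 1.2 Our results

Let $\sigma=\sigma(m_1,\dots,m_n)$ be the least number such that every game with these action counts has a CE with support size at most $\sigma$. We prove that for $n,m\ge2$,

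$$
\sigma(m,\dots,m)=\begin{cases}m^2&n=2,\\ 5&(n,m)=(3,2),\\ nm(m-1)&\text{otherwise,}\end{cases}
$$

and that an exact rational CE within this bound can be computed in polynomial time under the hypotheses of Jiang and Leyton-Brown. The first case was known. Theorem 4.9 treats unequal action counts.

The algorithm (Theorem 3.2) adds two elementary linear programs to that of Jiang and Leyton-Brown. In general it saves one profile. When one action set is much larger than all the others, it makes the dependence on that set's size linear rather than quadratic.

Most of the paper proves that no further saving is possible for equal action counts, whatever the running time. We construct games that force the probabilities of a CE to span a high-dimensional vector space over $\mathbb Q$. Two ingredients come from earlier work. Bounding a support through the sums that its probabilities must produce is the idea behind the $n/2$ example above. Forcing all incentive constraints to bind by means of a positive dual vector goes back to Nau and McCardle [1990] and Myerson [1997], and was studied by Viossat [2006].

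Section 2 fixes notation, Section 3 gives the algorithm, Section 4 proves optimality, and Section 5 lists what remains open.

## 2 Preliminaries

There are $n\ge2$ players. Player $p$ has action set $S_p$ of size $m_p\ge2$, and utility $u^p_s$ at the profile $s\in S=\prod_pS_p$. We call $(m_1,\dots,m_n)$ the *format* and assume that $m_1$ is its largest entry. Put

$$d_p=m_p-1,\qquad d=\sum_pd_p,\qquad B=\sum_pm_pd_p,\qquad B'=\sum_{p\ge2}m_pd_p.$$

The format is *balanced* if $d_1\le\sum_{p\ge2}d_p$. This condition is familiar from the study of totally mixed Nash equilibria [McKelvey & McLennan, 1997].

**Definition 2.1.** A distribution $x$ on $S$ is a *correlated equilibrium* if, for every player $p$ and all distinct $i,j\in S_p$,

$$(Ux)_{p,i,j}:=\sum_{s\in S_{-p}}\big[u^p_{is}-u^p_{js}\big]x_{is}\ge0.$$

The matrix $U$ has $B$ rows. We write $U_T$ for its restriction to the columns in $T\subseteq S$.

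A representation has *polynomial type* if $n$ and all $m_p$ are polynomial in its size. It has the *polynomial expectation property* if expected utilities under product distributions can be computed in polynomial time. For algorithmic statements, utilities are rational.

**Theorem 2.2** ([Jiang & Leyton-Brown, 2010, Theorem 4.5]). *For representations with these two properties, an exact rational CE with support size at most $B+1$ can be computed in polynomial time.*

The distributions with support size at most $t$ form a compact set. Hence the games having such a CE form a closed set, and the games whose minimum support size equals $\sigma$ form a nonempty open set. After an affine rescaling, this set contains games with nonnegative integer utilities. We may therefore use real utilities in our lower bounds.

## 3 Our Algorithm

We use a standard fact about matrix games [Shapley & Snow, 1950].

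**Lemma 3.1.** *Let $A$ be an $r\times t$ matrix, $r\ge1$, such that $Av\ge0$ for some probability vector $v$. Then there is such a $v$ with at most $r$ nonzero entries. If $A$ is rational, a rational one can be found in polynomial time.*

*Proof.* Maximize $\gamma$ subject to $Av\ge\gamma\mathbf 1$, $v\ge0$ and $\mathbf 1^Tv=1$. The optimum is nonnegative and is attained at a vertex. At least $t+1$ constraints are tight there, and only $r+1$ constraints are not of the form $v_j\ge0$. So at least $t-r$ entries of $v$ vanish. □

**Algorithm 1.**

1. Compute a CE $x$ by Theorem 2.2.
2. For each action $i$ of player 1 used by $x$, let $x^{(i)}$ be $x$ conditioned on $i$. Form the matrix whose columns are the vectors $Ux^{(i)}$, keeping only the rows of players $2,\dots,n$. Apply Lemma 3.1 to obtain weights $v$, and put $x'=\sum_iv_ix^{(i)}$.
3. Let $T$ be the support of $x'$. From $U_T$, delete the rows $(1,i,j)$ for which $x'$ does not use $i$. Apply Lemma 3.1 and output the resulting distribution on $T$.

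**Theorem 3.2.** *Given a representation with polynomial type and the polynomial expectation property, Algorithm 1 computes in polynomial time an exact rational CE with support size at most*

$$\min\{m_1,B'\}\,(m_1-1)+B'\ \le\ B.$$

*Proof.* In Step 2 the marginal of $x$ on player 1's actions satisfies the hypothesis of Lemma 3.1. Each $x^{(i)}$ satisfies player 1's constraints, so $x'$ is a CE. It uses at most $\min\{m_1,B'\}$ actions of player 1. The rows deleted in Step 3 vanish on $T$, and the number of remaining rows is at most the stated bound. Both matrices have polynomial size, and their entries are obtained by evaluating utilities at pure profiles. □

Theorem 2.2 and Lemma 3.1 also apply, as existence statements, to real utilities: use any CE and all columns of $U$. Thus $\sigma\le B$.

## 4 Optimality of the Support Bound

### 4.1 Certifying large supports

Give each player a default action, and label the other $d$ actions with distinct labels. For such an action $i$, let $o(i)$ be its owner and $\chi_i$ the indicator that it is played. Fix a totally mixed product distribution $\pi$, and define the *variable*

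$$z_i=\chi_i-\pi_i.$$

A *monomial* is a product of variables with distinct owners; the empty product is $1$. The monomials form a basis of the functions on $S$. A set of monomials is *closed* if it contains every divisor of each of its members.

**Lemma 4.1.** *Let $\mathcal M$ be a closed set of monomials. Suppose that the numbers $\pi_i$ for the variables occurring in $\mathcal M$ are algebraically independent over $\mathbb Q$. If $\mathbb E_xh=0$ for all $h\in\mathcal M\setminus\{1\}$, then the $\mathbb Q$-span of the probabilities of $x$ contains the $|\mathcal M|$ linearly independent numbers $\prod_{i\in J}\pi_i$, where $\prod_{i\in J}z_i\in\mathcal M$. In particular, $x$ has support size at least $|\mathcal M|$.*

*Proof.* Expanding $\prod_{i\in J}\chi_i=\prod_{i\in J}(z_i+\pi_i)$ shows that its expectation is $\prod_{i\in J}\pi_i$. This expectation is a sum of probabilities of $x$. □

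Call a game $w=(w^1,\dots,w^n)$ *centered* if $\sum_pw^p=0$ and every monomial of the utility function $w^p$ contains a variable of player $p$. Suppose every monomial of a function $h$ contains a variable of $p$ and a variable of $q$. Then $\langle h;p,q\rangle$ denotes the centered game that pays $h$ to $p$, pays $-h$ to $q$, and pays zero to everyone else.

A *test* is a linear map of the form

$$D(w)=\sum_i\phi_i\,\frac{\partial w^{o(i)}}{\partial z_i},$$

where each $\phi_i$ is a function of the action of player $o(i)$.

**Lemma 4.2.** *Let $w$ be centered, and let $\delta$ be a function with $\mathbb E_\pi\delta=0$. There is a distribution $x$ with support size at most $\sigma$ such that $\mathbb E_x\delta\ge0$ and $\mathbb E_xD(w)=0$ for every test $D$.*

*Proof.* The function $\delta$ has no constant term. Assign each of its terms to the owner of one of that term's variables, obtaining $\delta=\sum_pv^p$. Consider the game $w+tv$ with $t\ge0$. Each player's utility averages to zero when she plays her part $\pi^p$ of $\pi$. Hence every distribution $x$ satisfies

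$$\sum_p\sum_{i\ne j}\pi^p_j\,(Ux)_{p,i,j}=\sum_p\mathbb E_x[w^p+tv^p]=t\,\mathbb E_x\delta.\tag{1}$$

For $t>0$, choose a CE with support size at most $\sigma$. By (1), it has $\mathbb E\delta\ge0$. Let $x$ be a limit point of these equilibria as $t\to0$. It is a CE of $w$ with support size at most $\sigma$ and $\mathbb E_x\delta\ge0$.

At $t=0$, equation (1) forces $Ux=0$. So, given any recommendation, a player is indifferent among all her actions. The derivative $\partial w^{o(i)}/\partial z_i$ is the utility difference between action $i$ and the default action. It therefore has mean zero conditional on each recommendation to $o(i)$. □

The next lemma lets us extract further equations from tests that vanish identically on a given game.

**Lemma 4.3.** *Let $w_0,\dots,w_K$ be centered, let $\mathbb E_\pi\delta=0$, and let $V=\{D(w_0):D\text{ a test}\}$. There is a distribution $x$ with support size at most $\sigma$ such that:*

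1. *$\mathbb E_x\delta\ge0$, and $\mathbb E_xF=0$ for all $F\in V$;*
2. *$\mathbb E_xD(w_k)=0$ whenever $D(w_0)=0$ and $D(w_l)\in V$ for all $0<l<k$.*

*Proof.* Apply Lemma 4.2 to $w_0+\sum_{l=1}^K\epsilon^{K+l}w_l$, obtaining $x_\epsilon$. Let $x$ be a limit point as $\epsilon\to0$. For each $F\in V$ we have $\mathbb E_{x_\epsilon}F=O(\epsilon^{K+1})$, which gives the first claim.

For $D$ as in the second claim,

$$0=\sum_{l=1}^K\epsilon^{K+l}\,\mathbb E_{x_\epsilon}D(w_l).$$

The terms with $l<k$ are $O(\epsilon^{2K+2})$, and those with $l>k$ are $O(\epsilon^{K+k+1})$. Divide by $\epsilon^{K+k}$ and pass to the limit. □

### 4.2 Pairings and chains

A *pairing* divides a set of variables into pairs whose two members have different owners. We write $z^*$ for the partner of $z$. A set of even size has a pairing if nobody owns more than half of it: list the variables by owner, and match the first half of the list with the second half in order.

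The pairs with owners $p$ and $q$, if there are any, form a *class* $C=\{p,q\}$. We write them as $(\xi_1,\eta_1),\dots,(\xi_e,\eta_e)$, where $e=e_C$, player $p$ owns the $\xi_i$, and player $q$ owns the $\eta_i$. The *pair game* is

$$w_{\rm pair}=\sum_C\Big\langle\sum_i\xi_i\eta_i;\,p,q\Big\rangle.$$

Let $\mathcal P$ consist of $1$, the paired variables, and all products $z'z^*$ where $z$ and $z'$ are paired variables with the same owner. This set is closed. In the pair game, the derivative with respect to $z$ of its owner's utility is $\pm z^*$. So every nonconstant member of $\mathcal P$ is the value of a test on $w_{\rm pair}$.

If player $p$ owns $f_p$ paired variables, then

$$|\mathcal P|=1+\sum_pf_p(f_p+1)-\sum_Ce_C^2.\tag{2}$$

Indeed, the only products listed twice are the $\xi_j\eta_i$ within a class. These repetitions correspond to the tests

$$D^C_{ij}(w)=\xi_j\frac{\partial w^p}{\partial\xi_i}+\eta_i\frac{\partial w^q}{\partial\eta_j}\qquad(1\le i,j\le e),$$

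which vanish on $w_{\rm pair}$. They also vanish on every game containing no variable of $C$. We now obtain one new monomial from each of them.

Fix a closed set $\mathcal A\supseteq\mathcal P$ of monomials of degree at most two. An *anchor* for $C$ is a variable $\zeta\in\mathcal A$, with owner $r\notin C$, such that $\mathcal A$ contains either all or none of the $\xi_i\zeta$, and either all or none of the $\eta_i\zeta$. The *chain* of $C$ with anchor $\zeta$ is the following sequence of games.

| Game | Omitted when | Value of $D^C_{ij}$ |
|---|---|---|
| $\langle\eta_1\zeta;q,r\rangle$ | $\eta_1\zeta\in\mathcal A$ | $\eta_i\zeta$ if $j=1$, otherwise $0$ |
| $\langle\xi_1\zeta;p,r\rangle$ | $\xi_1\zeta\in\mathcal A$ | $\xi_j\zeta$ if $i=1$, otherwise $0$ |
| $\langle\zeta\sum_l\xi_l\eta_l;p,r\rangle$ | never | $\xi_j\eta_i\zeta$ |

Let $\mu^C_{ij}$ be the first nonzero value of $D^C_{ij}$ along the chain.

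**Lemma 4.4.** *The $\mu^C_{ij}$ are $e_C^2$ distinct monomials outside $\mathcal A$, and their union with $\mathcal A$ is closed.*

*Proof.* The first statement can be read from the table. For closure, we need only check the quadratic divisors of a cubic $\mu^C_{ij}=\xi_j\eta_i\zeta$.

The divisor $\xi_j\eta_i$ is in $\mathcal P$. The divisor $\eta_i\zeta$ is in $\mathcal A$ or equals $\mu^C_{i1}$. Finally, suppose $\xi_j\zeta\notin\mathcal A$. Since $\mu^C_{ij}$ is cubic, either the first game is omitted or $j\ne1$. In both cases $\mu^C_{1j}=\xi_j\zeta$. □

### 4.3 Balanced formats with $d$ even

**Proposition 4.5.** *If $n\ge3$, the format is balanced, and $d$ is even, then $\sigma\ge B$.*

*Proof.* Choose the $d$ numbers $\pi_i$ to be algebraically independent. Pair all the variables and take $\mathcal A=\mathcal P$. Every variable whose owner lies outside a class $C$ is then an anchor for $C$.

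Since $n\ge3$, there are two distinct classes $C_1=\{p_1,q_1\}$ and $C_2=\{p_2,q_2\}$. Name their players so that $q_1\notin C_2$ and $q_2\notin C_1$. Write $\eta^{(1)}_i$ and $\eta^{(2)}_i$ for their variables owned by $q_1$ and $q_2$. Anchor $C_1$ at $\eta^{(2)}_1$ and $C_2$ at $\eta^{(1)}_1$. The product of these anchors is not in $\mathcal P$, so neither chain omits its first game. Anchor each remaining class $C$ at a variable of $C_1$ whose owner is outside $C$.

Apply Lemma 4.3 with $\delta=0$ and $w_0=w_{\rm pair}$, followed by the chain of $C_1$, the chain of $C_2$, and the other chains. We claim that the first nonzero value of each $D^C_{ij}$ in this sequence is $\pm\mu^C_{ij}$.

For $C\ne C_2$ this holds because no variable of $C$ occurs in an earlier chain. The only variable of $C_2$ in the chain of $C_1$ is $\eta_1^{(2)}$. Thus $D^{C_2}_{ij}$ vanishes on that chain when $j\ne1$. When $j=1$, its value on the very first game of that chain is $-\eta^{(2)}_i\eta^{(1)}_1=-\mu^{C_2}_{i1}$. This proves the claim.

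Let $\mathcal M$ be the union of $\mathcal P$ and all the $\mu^C_{ij}$. It is closed by Lemma 4.4, and its nonconstant members have mean zero under the distribution from Lemma 4.3.

Each $\mu^C_{ij}$ is its anchor times variables of $C$. Hence the only coincidence between different classes is $\mu^{C_1}_{11}=\mu^{C_2}_{11}$. By (2),

$$|\mathcal M|=|\mathcal P|+\sum_Ce_C^2-1=B.$$

Lemma 4.1 gives $\sigma\ge B$. □

### 4.4 Balanced formats with $d$ odd

When $d$ is odd, the variables cannot all be paired. We put three of them in a triangle and make the corresponding actions rare. We then count separately the profiles that use these actions.

**Proposition 4.6.** *Suppose the format is balanced and $d$ is odd. Then $\sigma\ge B-1$. Unless the format is $m\times m\times2$ for some $m$, up to order, we have $\sigma\ge B$.*

*Proof.* The hypotheses imply $n\ge3$ and $2d_1\le d-1$. Order the players so that players 1 and 2 have the most actions and player 3 has the fewest. Select nondefault actions $a,b,c$ of players $1,2,3$ respectively.

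**Step 1: the pairing.** We pair all variables except $z_a,z_b,z_c$, in such a way that player 3 is paired only with players 1 and 2.

Take player 3's remaining variables one at a time. Pair each with a variable of whichever of players 1 and 2 has more left. An even number $R=d-2d_3-1$ of variables then remain, and nobody owns more than $R/2$ of them:

- If the counts of players 1 and 2 differ by at most one, each is at most $R/2$, because $R$ is even.
- Otherwise player 1 has the larger count, namely $d_1-d_3\le R/2$.
- For $p\ge4$, we have $2d_p+2d_3\le d_1+d_2+d_3+d_p\le d$. Since $d$ is odd, $d_p\le R/2$.

So the pairing can be completed.

For paired variables, fix algebraically independent $\pi_i$ whose sum is less than $1/2$. Set

$$\pi_c=\theta,\qquad\pi_a=\pi_b=\theta^2,$$

where $\theta>0$ is small and is transcendental over the field generated by the fixed numbers.

**Step 2: the base game.** Put

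$$g_a=z_b+z_c,\qquad g_b=z_c-z_a,\qquad g_c=-z_a-z_b.$$

Obtain $w_0$ from $w_{\rm pair}$ by adding $z_ag_a$, $z_bg_b$ and $z_cg_c$ to the utilities of players 1, 2 and 3. These terms sum to zero, so $w_0$ is centered. Its space $V$ of test values contains:

- every nonconstant member of $\mathcal P$;
- $\phi g_a$, $\phi g_b$ or $\phi g_c$, for any function $\phi$ of the action of player 1, 2 or 3 respectively;
- $z_az$, $z_bz$ or $z_cz$, for any paired variable $z$ whose partner is owned by player 1, 2 or 3 respectively.

Define three sets of paired variables:

- $L_a$ contains those whose partner is owned by player 1, and those in the class $\{2,3\}$.
- $L_b$ contains those whose partner is owned by player 2, and those in the class $\{1,3\}$.
- $L_c$ contains those owned by player 1 or player 2.

Then $z_aL_a$ and $z_bL_b$ lie in $V$. For example, let $z$ be in the class $\{2,3\}$. If player 2 owns $z$, then $z_cz,zg_b\in V$. If player 3 owns it, then $z_bz,zg_c\in V$. Either way $z_az\in V$. For the class $\{1,3\}$, use $z_cz,zg_a$ or $z_az,zg_c$ in the same way.

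With $e_C=0$ for an absent class, we have $f_3=e_{\{1,3\}}+e_{\{2,3\}}$. Therefore

$$|L_a|+|L_b|+|L_c|=2(f_1+f_2+f_3).\tag{3}$$

Take

$$\mathcal A=\mathcal P\cup\{z_a,z_b,z_c\}\cup z_aL_a\cup z_bL_b\cup z_cL_c.$$

**Step 3: the perturbations.** Anchor the class $\{2,3\}$ at $z_a$, the class $\{1,3\}$ at $z_b$, and all other classes at $z_c$. These are valid anchors for $\mathcal A$. List the chains in any order after $w_0$.

Each $D^C_{ij}$ vanishes on $w_0$ and on the other classes' chains. So Lemma 4.3 will give every $\mu^C_{ij}$ mean zero. Monomials from different classes are distinct.

One more test vanishes on $w_0$, because $g_a-g_b+g_c=0$:

$$D_*(w)=\frac{\partial w^1}{\partial z_a}-\frac{\partial w^2}{\partial z_b}+\frac{\partial w^3}{\partial z_c}.$$

Its values on the chain games are of the form $\pm\eta_1$, $\pm\xi_1$ or $\pm\sum_l\xi_l\eta_l$, all of which lie in $V$. We append a last game on which $D_*$ yields one further monomial $\mu_*$.

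*Suppose $n\ge4$.* Choose a class containing player 4, and let player 4 own its $\eta$ variables. Its anchor is $z_c$, and $\eta_1z_c$ is its monomial $\mu_{11}$. The variable $\eta_1$ cannot lie in both $L_a$ and $L_b$.

- If $\eta_1\notin L_b$, append $\langle z_bz_c\eta_1;2,3\rangle$. The value of $D_*$ is $-z_c\eta_1-z_b\eta_1$. Put $\mu_*=z_b\eta_1$.
- Otherwise append $\langle z_az_c\eta_1;1,3\rangle$. The value of $D_*$ is $z_c\eta_1-z_a\eta_1$. Put $\mu_*=z_a\eta_1$.

In both cases $\mu_*$ gets mean zero. It is new, since all chain monomials with anchor $z_a$ or $z_b$ are cubic.

*Suppose $n=3$ and $d_3\ge2$.* Every player owns a paired variable, so there are two classes $\{r,p\}$ and $\{r,q\}$. Choose $z$ in the first, owned by $p$, and $z'$ in the second, owned by $q$. Then $\mu_*=zz'$ is not in $\mathcal P$, and is not a chain monomial. Let $\zeta\in\{z_a,z_b,z_c\}$ be owned by $r$, and append $\langle\zeta zz';r,p\rangle$. The value of $D_*$ is $\pm\mu_*$.

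The remaining case is $n=3$ and $d_3=1$. Balance and parity then force $d_1=d_2$, so the format is $m\times m\times2$. Here we append nothing and have no $\mu_*$.

Let $\mathcal M$ consist of $\mathcal A$, all the $\mu^C_{ij}$, and $\mu_*$ when it exists. This set is closed. We have $f_p=d_p-1$ for $p\le3$ and $f_p=d_p$ otherwise. When $\mu_*$ exists, (2) and (3) therefore give

$$|\mathcal M|=5+\sum_pf_p(f_p+1)+2(f_1+f_2+f_3)=B-1.$$

Without $\mu_*$ the count is $B-2$. It remains to prove $\sigma\ge|\mathcal M|+1$.

**Step 4: counting profiles.** Write

$$\mathcal M=\mathcal M_0\cup z_a\mathcal M_a\cup z_b\mathcal M_b\cup z_c\mathcal M_c.$$

The four sets on the right are closed sets of monomials in the paired variables, and each is contained in $\mathcal M_0$.

Apply Lemma 4.3 with $\delta=\chi_a\chi_b-\pi_a\pi_b$, obtaining $x=x(\theta)$ with support size at most $\sigma$. All members of $\mathcal M$ have mean zero, except possibly $1$, the variables $z_a,z_b,z_c$, and those in $z_cL_c$.

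Since $\mathbb E\delta\ge0$, both $a$ and $b$ have positive probability. The equations $\mathbb Eg_c=\mathbb Eg_a=0$ give

$$\Pr(a)+\Pr(b)=2\theta^2,\qquad\Pr(c)=\theta+O(\theta^2).\tag{4}$$

The equations $\mathbb E[\chi_ag_a]=\mathbb E[\chi_bg_b]=0$ give

$$\Pr(b\mid a)+\Pr(c\mid a)=\theta+\theta^2,\qquad\Pr(c\mid b)-\Pr(a\mid b)=\theta-\theta^2.\tag{5}$$

For nonconstant $h\in\mathcal M_a$, both $h$ and $z_ah$ have mean zero, so $\mathbb E[h\mid a]=0$. The same holds for $b$ and $\mathcal M_b$, and for $c$ and $\mathcal M_c\setminus L_c$.

If $h\in L_c$, then $\mathbb Eh=0$, and one of $hg_a,hg_b$ lies in $V$. Thus $\mathbb E[\chi_ch]$ equals $-\mathbb E[\chi_bh]$ or $\mathbb E[\chi_ah]$. By (4), $\mathbb E[h\mid c]=O(\theta)$.

Let $\theta\to0$ along a sequence on which $x$ has a constant support $T$, and on which $x$, $x(\cdot\mid a)$ and $x(\cdot\mid c)$ converge. By (4) and (5), their limits are supported respectively on:

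- the set $T_0\subseteq T$ of profiles using none of $a,b,c$;
- the set $T_a\subseteq T$ of profiles using $a$ but neither $b$ nor $c$;
- the set $T_c\subseteq T$ of profiles using $c$ but neither $a$ nor $b$.

The paired variables do not depend on $\theta$. Lemma 4.1 therefore applies to the limits and gives

$$|T_0|\ge|\mathcal M_0|,\qquad|T_a|\ge|\mathcal M_a|,\qquad|T_c|\ge|\mathcal M_c|.$$

Finally, let $T_b\subseteq T$ be the set of all profiles using $b$, and fix any $\theta$ in the sequence. The $\mathbb Q$-span of the probabilities of $x(\cdot\mid b)$ contains the $|\mathcal M_b|$ numbers from Lemma 4.1. By (5) it also contains $\theta-\theta^2$, which is independent of them. Hence $|T_b|\ge|\mathcal M_b|+1$.

The four sets are disjoint, so $\sigma\ge|T|\ge|\mathcal M|+1$. □

### 4.5 The format $2\times2\times2$

In the smallest exceptional format, the bound $B=6$ can in fact be lowered.

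**Proposition 4.7.** *Every $2\times2\times2$ game has a CE with support size at most $5$.*

*Proof.* Suppose not. By Lemma 3.1 there is a CE $x$ whose support $T$ has size six. Let $A=U_T$, a $6\times6$ matrix.

We first show that all entries of the adjugate of $A$ are nonzero and have the same sign. Any $v$ with $Av\ge0$ is strictly positive or is a multiple of $x$. Otherwise the segment from $x$ to $v$ would contain a nonzero point on the boundary of the nonnegative orthant, giving a smaller CE.

If $A$ is invertible, a column of $A^{-1}$ cannot be a nonpositive multiple of $x$, because $Ax\ge0$. So $A^{-1}$ is strictly positive.

If $A$ is singular, applying the observation to $\pm v$ shows that its kernel is spanned by $x$. Whenever $Av\ge0$, applying it to $v-tx$ for large $t$ shows that $Av=0$. Stiemke's theorem of the alternative then gives a strictly positive $y$ with $y^TA=0$. The adjugate is a nonzero multiple of $xy^T$, as required.

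We now show that no $2\times2\times2$ game has such a matrix $U_T$.

*Case 1: the two omitted profiles share an action.* Then $T$ contains the four profiles in which some player $p$ plays a fixed action $i$. Let $q,r$ be the other players. With $p$'s action fixed, $q$'s utility difference is a vector indexed by $S_r$. Choose a nonzero $v_r$ orthogonal to it, and choose $v_q$ symmetrically.

The vector $v_q\otimes v_r$, supported on these four profiles, is annihilated by the four rows of $q$ and $r$. It is also annihilated by the row for $p$'s other action. Thus $A$ has a singular $5\times5$ submatrix, a contradiction.

*Case 2: the omitted profiles are antipodal.* Then $T$ is a hexagon $s^1,\dots,s^6$, with indices taken modulo six. Let $p_k$ be the player who moves between $s^k$ and $s^{k+1}$, and let $c_k$ be her gain from that move. We have $p_{k+3}=p_k$. The sign condition on the adjugate is open, so we may perturb the utilities to make every $c_k$ nonzero.

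Let row $k$ belong to the action shared by $s^{k-1},s^k,s^{k+1}$. Its player is $p_{k+1}=p_{k-2}$. The only nonzero off-diagonal entries of $A$ are

$$A_{k,k+1}=-c_{k+1},\qquad A_{k,k-1}=c_{k-2}.$$

Put $\lambda_k=(-1)^kc_{k-1}c_k$ and $\Lambda=\operatorname{diag}(\lambda_k)$. Then $\Lambda A$ is symmetric, and hence so is $\operatorname{adj}(A)\Lambda^{-1}$. The sign condition forces all $\lambda_k$ to have the same sign. But $\lambda_1\lambda_3\lambda_5=-\lambda_2\lambda_4\lambda_6$, a contradiction. □

### 4.6 One large action set

Put $k=1+\sum_{p\ge2}d_p$ and $M'=\prod_{p\ge2}m_p$. Note that $k\le M'$, and that the format is unbalanced exactly when $m_1>k$.

**Proposition 4.8.** *If $m_1\ge k$, then*

$$k\min\{m_1,M'\}\ \le\ \sigma\ \le\ \min\{kM',\ kd_1+B'\}.$$

*Proof.* For the upper bound, take a Nash equilibrium. The other players' incentives are determined by $k-1$ expected utility differences, each linear in player 1's mixed strategy. By Carathéodory's theorem, we can preserve these differences using at most $k$ actions from her support. The result is again a Nash equilibrium, with support size at most $kM'$. At most $kd_1+B'$ rows of $U$ are nonzero on its support, so Lemma 3.1 gives the other upper bound.

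For the lower bound, take the $\pi_i$ algebraically independent. Choose a closed set $H$ of $\min\{m_1,M'\}$ monomials in the variables of players $2,\dots,n$, containing all those variables. For each nonconstant $h\in H$, choose a distinct variable $\xi_h$ of player 1, and let $p(h)$ own some variable of $h$. Apply Lemma 4.2, with $\delta=0$, to

$$w=\sum_{h\in H\setminus\{1\}}\langle\xi_hh;1,p(h)\rangle.$$

Player 1's tests give $\mathbb E[\phi h]=0$ for every nonconstant $h\in H$ and every function $\phi$ of her action.

Now let $\eta$ be a variable of a player $q\ge2$. The derivative $\partial w^q/\partial\eta$ equals $-\xi_\eta$ minus terms $\xi_h\cdot(h/\eta)$ with $h/\eta\in H\setminus\{1\}$. These terms have mean zero, so $\mathbb E\xi_\eta=0$.

Lemma 4.1 thus applies to the closed set $(\{1\}\cup\{\xi_\eta\}_\eta)\cdot H$, which has $k|H|$ members. □

### 4.7 The optimal bound

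**Theorem 4.9.** *The worst-case minimum support size $\sigma$ of an exact CE satisfies the following.*

1. *If $n\ge3$ and the format is balanced and not $m\times m\times2$, then $\sigma=B$.*
2. *For $2\times2\times2$ games, $\sigma=5$. For $m\times m\times2$ games with $m\ge3$, $\sigma\in\{B-1,B\}$.*
3. *If $n=2$, then $\sigma=m_2^2$.*
4. *If the format is unbalanced, then $\sigma<B$ and $k\min\{m_1,M'\}\le\sigma<2k\min\{m_1,M'\}$. If also $m_1\ge M'$, then $\sigma=kM'$.*

*When all players have equally many actions, an exact rational CE with support size at most $\sigma$ can be computed in polynomial time for representations with polynomial type and the polynomial expectation property. The same holds for all formats in part 1.*

*Proof.* Parts 1 and 2 combine $\sigma\le B$ with Propositions 4.5–4.7. Part 3 is Proposition 4.8 with $k=M'=m_2$.

For part 4, use Proposition 4.8. Since $k<m_1$, we have $kd_1+B'<B$ and

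$$kd_1+B'=km_1+\sum_{p\ge2}d_p^2-1<km_1+k^2<2km_1.$$

Algorithm 1 attains the bound in part 1. In an $m\times m$ game every distribution has support size at most $m^2$. For $2\times2\times2$ games, solve the feasibility program on each set of five profiles. □

## 5 Conclusion

Exact correlated equilibria of compact games can be computed in polynomial time with support size at most $\sum_p|S_p|(|S_p|-1)$. With equal action counts and at least three players this is best possible, apart from $2\times2\times2$ games, where the answer is five. The obstruction is the nonexistence of sparser equilibria, so it applies to every algorithm.

For unequal action counts, our results fall short of a complete formula in two places. We do not know whether $\sigma$ equals $B-1$ or $B$ for $m\times m\times2$ games with $m\ge3$. For unbalanced formats with $m_1<M'$, our bounds differ by at most $\sum_{p\ge2}d_p^2-1$. In addition, the upper bound of Proposition 4.8 starts from a Nash equilibrium, and we do not know whether it can be attained in polynomial time.
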